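\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Resilience of the chromatic number of a random graph:\\
a proof by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why is it so hard to raise the chromatic number $\chi$ of the random graph
$G_{n,0.5}$? Alon and Sudakov proved that raising it by a fixed percentage
takes $\Omega(n^2/\log^2 n)$ new edges, and obtained the corresponding bound
for $G_{n,p}$ whenever $n^{-1/3+\delta}\le p\le 1/2$. We give a short,
self-contained proof of their theorem, with a better constant, using only a
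variance computation and Markov's inequality. It builds, by induction, a
random coloring in which, up to a negligible total error, any two vertices
share a color with probability $O(1/\chi)$.

A further argument with the same coloring removes the $\log\log n$ factor
from their bound on local resilience, as they conjectured.
\end{abstract}

\section{Introduction}

Let $G_{n,p}$ be the random graph on $n$ labeled vertices in which the edges
appear independently with probability $p=p(n)$. An event holds
\emph{asymptotically almost surely} (a.a.s.) if its probability is $1-o(1)$
as $n\to\infty$. We write $b=1/(1-p)$, and $\log$ without a subscript is the
natural logarithm. By the work of Bollob\'as \cite{Bol}, Matula and
Ku\v{c}era \cite{MK} and {\L}uczak \cite{L}, if $p\le 1/2$ and $np\to\infty$
then a.a.s.\ $\chi(G_{n,p})=(1+o(1))\frac{n}{2\log_b(np)}$.

Sudakov and Vu \cite{SV} asked whether this estimate survives when an
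adversary inspects the graph and then adds edges to it. The least number of
edges needed to destroy a property is called its \emph{global resilience},
and the least maximum degree of an added graph which destroys it is its
\emph{local resilience}; see the survey \cite{S}. Alon and Sudakov \cite{AS}
determined the order of magnitude of the global resilience of the chromatic
number. The purpose of this paper is to give a simpler proof of their
theorem, which we obtain in the following form.

\begin{theorem}\label{main1}
Fix $\epsilon,\delta>0$ and let $n^{-1/3+\delta}\le p\le 1/2$. Then a.a.s.\
every set $E$ of at most
$2^{-6}(\epsilon+\epsilon^2)\frac{n^2}{\log_b^2(np)}$ edges satisfies
$\chi(G_{n,p}\cup E)\le(1+\epsilon)\frac{n}{2\log_b(np)}$.
\end{theorem}

The statement in \cite{AS} has $2^{-12}\epsilon^2$ in place of
$2^{-6}(\epsilon+\epsilon^2)$. Alon and Sudakov also proved the next result
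with an extra factor $\log\log n$ in the denominator of the degree bound, and
conjectured that this factor can be dropped.

\begin{theorem}\label{main2}
Fix $\epsilon,\delta>0$ and let $n^{-1/3+\delta}\le p\le 1/2$. Then a.a.s.\
every graph $H$ on the same vertices with maximum degree
$\Delta(H)\le 2^{-8}\epsilon\frac{n}{\log_b(np)}$ satisfies
$\chi(G_{n,p}\cup H)\le(1+\epsilon)\frac{n}{2\log_b(np)}$.
\end{theorem}

For fixed $\epsilon$ both bounds have the right order, since the adversary
can build a clique on just over $(1+\epsilon)\frac{n}{2\log_b(np)}$ vertices.
We know of no other proof or improvement of the results of \cite{AS}. They
are the ones quoted in the recent paper of Kang and McDiarmid \cite{KM},
which treats the removal of edges.

The proof in \cite{AS} combines an estimate of Krivelevich, Sudakov, Vu and
Wormald \cite{KSVW} with a martingale inequality and a union bound over all
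vertex subsets, to find in every large subset an independent set with few
added edges. It then thins these sets by Tur\'an's theorem, sums the losses
over dyadic scales, and colors the remaining vertices using a bound on the
density of all small subsets. Our proof of Theorem \ref{main1} needs none of
these steps, and does not assume the value of $\chi(G_{n,p})$. We construct
one random coloring, without looking at $E$, in which pairs of vertices are
unlikely to share a color. Its first color class is a uniformly random
independent set of the appropriate size, and the other classes come from
induction. Linearity of expectation then handles all sets $E$ at once.

The idea of controlling the number of independent sets through each pair of
vertices is taken from \cite{KSVW,AS}. To run the induction we weight a graph
by its number of independent sets, which amounts to planting one. This is the
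planting trick of Achlioptas and Coja-Oghlan \cite{AC}, applied to
independent sets in \cite{CE}, and our use of it was suggested by the proof of
the spread lemma by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. Tolerating
a few wrong edges in order to keep the uncolored graph truly random is also
the principle of Matula's expose-and-merge method \cite{M,MK}.

Section 2 contains the construction of the random coloring. In Section 3 we
deduce Theorem \ref{main1} in a few lines, and then prove Theorem
\ref{main2}. Section 4 mentions some open problems. We always assume that $n$
is large, and implicit constants depend only on $\epsilon$ and $\delta$.

\section{Random colorings of random graphs}

In this section we prove the lemma on which both theorems rest. Put
\[
r=\frac{n}{2\log_b(np)},\qquad
k=\left\lfloor\frac{2\log_b(np)}{1+\epsilon/2}\right\rfloor,\qquad
d=\left\lceil\frac{n}{k\log^4n}\right\rceil .
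\]
Here $k$ will be the size of a color class and $d$ the number of spare
colors. Since $\log b=\Theta(p)$, we have $kp=\Theta(\log n)$, and hence
\begin{equation}\label{par}
n/k=(1+\epsilon/2+o(1))r,\qquad k\le n^{1/3},\qquad n^{2/3}\le d=o(r),\qquad
pk^4=O(n^{1-3\delta}\log^4n).
\end{equation}
We write $x^+=\max(x,0)$.

\begin{definition}
Let $G$ be a graph on $tk$ vertices. A \emph{random coloring} of $G$ is a
probability distribution on its vertex colorings, proper or not, with $t+d$
colors. If a pair of vertices is monochromatic with probability $q$, then its
\emph{excess} is $q$ if the pair is an edge, and $(q-4/t)^+$ otherwise. Let
$f(G)$ be the minimum, over all random colorings, of the total excess of all
pairs.
\end{definition}

The minimum is attained, by compactness. Note that adding or deleting one
edge changes $f(G)$ by at most $4/t$.

\begin{lemma}\label{tool}
For every integer $1\le t\le n/k$ we have $\E f(G_{tk,p})\le tn^{-\delta}$.
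\end{lemma}

The proof uses the standard second moment computation for independent sets,
with up to two vertices prescribed.

\begin{prop}\label{var}
Let $n/\log^6n\le s\le n$ and let $T$ be a set of at most two vertices of
$G_{s,p}$. Let $X_T$ count the $k$-sets $J\supseteq T$ which span no edge,
except possibly inside $T$. Then $\Var X_T=O(pk^2/s)\,(\E X_T)^2$.
\end{prop}

\begin{proof}
Two independently and uniformly chosen $k$-sets containing $T$ have exactly
$j$ further vertices in common with probability at most
$\binom kj(k/s)^j$. In that case they share
$\binom j2+j|T|\le j(j+3)/2$ pairs not contained in $T$. Therefore
\[
\frac{\Var X_T}{(\E X_T)^2}\le
\sum_{j=1}^k\left(\frac{ek^2}{js}\right)^j\left(b^{j(j+3)/2}-1\right).
\]
The $j$-th term is at most $h(j)^j$, where
$h(j)=\frac{ek^2}{js}b^{(j+3)/2}$. Put $\gamma=\epsilon/(6+3\epsilon)<1/3$.
As $np\ge n^{2/3}$, we have
$b^{k/2}\le(np)^{1-3\gamma}\le pn^{1-2\gamma}$. Thus $h(1)=O(k^2/s)$ and
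$h(k)=O(n^{-2\gamma}\log^7n)$ are both at most $n^{-\gamma}$, and since
$\log h$ is convex, so is every $h(j)$. The terms with $j>1/\gamma$ therefore
sum to $O(1/n)=O(pk^2/s)$. Each of the boundedly many other terms is
$O(pk^2/s)$, because its last factor is $O(p)$.
\end{proof}

The reason the induction works is the following. A random independent $k$-set
contains a typical non-edge with probability at most about $2/t^2$, and is
disjoint from it with probability about $1-2/t$. The resulting bound
$\frac2{t^2}+(1-\frac2t)\frac4{t-1}$ is smaller than $\frac 4t$ by about
$2/t^2$, and this leaves room for fluctuations.

\begin{proof}[Proof of Lemma \ref{tool}]
Write $s=tk$, $G=G_{s,p}$ and $F_t=\E f(G)$. We use induction on $t$.

Suppose first that $s\le n/\log^6n$. If $\Delta(G)\le d$, color the vertices
one by one, giving each a uniformly random color not yet used on its
neighbors. There are always at least $t$ choices, so $f(G)=0$. Since
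$f(G)\le n^2$ for every graph, and $sp/d=o(1)$,
\[
F_t\le n^2\Pr[\Delta(G)>d]\le n^3\binom sdp^d\le n^3(esp/d)^d\le n^{-\delta}.
\]

Now let $s>n/\log^6n$. Write $X,X_u,X_{uv}$ for the variables of Proposition
\ref{var} with $T=\emptyset,\{u\},\{u,v\}$. If $X>0$, pick one of the $X$
independent $k$-sets $J$ uniformly at random, give it the last color, and use
an optimal random coloring of $G-J$ on the other vertices. An edge never lies
in $J$. A non-edge $uv$ lies in $X_{uv}$ of the sets $J$ and is disjoint from
$X-X_u-X_v+X_{uv}$ of them. In the latter case it is monochromatic with
probability at most $4/(t-1)$ plus its excess in $G-J$. Summing over all
pairs gives
\begin{equation}\label{rec}
Xf(G)\le\sum_{J\text{ independent}}f(G-J)+\sum_{uv}R_{uv}^+,
\end{equation}
where
\[
R_{uv}=X_{uv}+\frac{4}{t-1}(X-X_u-X_v+X_{uv})-\frac4tX
=\frac{t+3}{t-1}X_{uv}+\frac4{t-1}\Big(\frac Xt-X_u-X_v\Big).
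\]
Inequality \eqref{rec} also holds, trivially, when $X=0$. Put $\mu=\E X$. We
estimate the expectation of each of the three parts of \eqref{rec}.

Conditioning on a fixed $k$-set $J$ being independent is the same as deleting
the edges inside $J$. This changes $f(G)$ by at most
$\frac4t\binom k2\le 2k^3/s$, and does not affect $G-J$, which is a copy of
$G_{s-k,p}$. Summing over $J$, we get
\begin{equation}\label{plant}
\E[Xf(G)]\ge\mu\,(F_t-2k^3/s),\qquad
\E\sum_{J\text{ independent}}f(G-J)=\mu F_{t-1}.
\end{equation}

Next, $\E X_u=\mu/t$ and
$\E X_{uv}=b\mu\frac{k(k-1)}{s(s-1)}\le2\mu/t^2$. As $t$ is large,
\[
a:=-\E R_{uv}\ge\frac{2(t-3)}{t-1}\cdot\frac{\mu}{t^2}\ge\frac{\mu}{t^2}.
\]
The second expression for $R_{uv}$ is a sum of four multiples of variables
$X_T$, each multiple having mean $O(\mu/t^2)$. So Proposition \ref{var} gives
$\Var R_{uv}=O(pk^2/s)\,\mu^2/t^4$. Since $x^+\le(x+a)^2/a$ for all real $x$,
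\begin{equation}\label{err}
\sum_{uv}\E R_{uv}^+\le\sum_{uv}\frac{\Var R_{uv}}{a}
=O\Big(s^2\cdot\frac{pk^2}{s}\cdot\frac{\mu}{t^2}\Big)=O(\mu pk^4/s).
\end{equation}
Substitute \eqref{plant} and \eqref{err} into the expectation of \eqref{rec}
and divide by $\mu$. Using $pk\ge1$ and \eqref{par}, we obtain
$F_t\le F_{t-1}+O(pk^4/s)\le F_{t-1}+n^{-\delta}$, as required.
\end{proof}

\section{Global and local resilience}

We now derive the two theorems. The first one needs no further tools.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $t=\lfloor n/k\rfloor$ and let $G$ be the subgraph of $G_{n,p}$ induced
by the first $tk$ vertices. Since $tn^{-\delta}=o(d)$, Lemma \ref{tool} and
Markov's inequality show that a.a.s.\ $f(G)\le d$. Assume this, and let $E$
be any set of at most $(\epsilon+\epsilon^2)r^2/16$ edges. In an optimal
random coloring of $G$, the expected number of monochromatic edges from $G$
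or $E$ is at most $d+4|E|/t$. Fix an outcome with at most this many. Give a
new color of its own to one end of each such edge, and to each of the fewer
than $k$ vertices outside $G$. The result is a proper coloring, so by
\eqref{par}
\[
\chi(G_{n,p}\cup E)\le t+2d+k+\frac{4|E|}{t}
\le\Big(1+\frac\epsilon2+\frac\epsilon2\cdot\frac{1+\epsilon}{2+\epsilon}
+o(1)\Big)r<(1+\epsilon)r.\qedhere
\]
\end{proof}

In the local problem there can be too many monochromatic edges to spend a
color on each. We uncolor their ends and repeat, as in the semi-random method
(see \cite{MR}). Each round colors many parts independently, so that the
degrees in $H$ shrink at the same rate as the uncolored set. Here we do use
two concentration inequalities. The first is due to Hoeffding \cite{H}, and
the second to Alon, Kim and Spencer \cite{AKS} (see also
\cite[Theorem 7.4.3]{ASp}).

\begin{fact}\label{hoef}
Let $Y$ be the sum of $N$ random variables with values in $[0,C]$, which are
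either independent or sampled without replacement from a finite population.
Then $\Pr[Y>\E Y+a]\le e^{-2a^2/(NC^2)}$ for all $a>0$.
\end{fact}

\begin{fact}\label{aks}
Let $Y$ be a function of $N$ independent $0/1$ variables of mean $p$, such
that changing one variable changes $Y$ by at most $C$. If $\sigma^2\ge NpC^2$
and $0<aC<2\sigma^2$, then $\Pr[|Y-\E Y|>a]\le2e^{-a^2/(4\sigma^2)}$.
\end{fact}

From now on $G=G_{n,p}$, $L=\lceil\log^2n\rceil$,
$\lambda=\epsilon/(4+2\epsilon)<1/2$ and $\beta=\lambda/32$. The next lemma
describes one round.

\begin{lemma}\label{round}
A.a.s.\ the following holds for every integer $d\le t\le n/k$, every graph
$H$ on $V(G)$ and every vertex set $S$ with $|S|\le Ltk$ and
$\Delta(H[S])\le\beta Lt$. There is a set $W\subseteq S$ such that
\[
\chi\big((G\cup H)[S\setminus W]\big)\le L(t+d),\qquad
|W|\le\lambda|S|+d,\qquad \Delta(H[W])\le\lambda\beta Lt.
\]
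\end{lemma}

\begin{proof}
Let $U$ be a set of $tk$ vertices, where $d\le t\le n/k$. Apply Fact
\ref{aks} to $Y=f(G[U])$, with $C=4/t$, $\sigma^2=8pk^2$ and
$a=n^{1-\delta}/k$. Here $aC=o(1)$ and $\sigma^2\ge1$. Also $\E Y\le a$ by
Lemma \ref{tool}, and $a^2/(4\sigma^2)\ge n$ by \eqref{par}. So by the union
bound, a.a.s.\ all such sets $U$ satisfy $f(G[U])\le 2a\le d/(8L)$. Fix a
graph $G$ with this property, and let $t,H,S$ be given.

Take $L$ groups of $tk$ slots each, and place the vertices of $S$ in distinct
slots uniformly at random. The expected number of $H$-neighbors of a vertex
of $S$ in a given group is at most $\beta t$. By Fact \ref{hoef}, this number
exceeds $2\beta t$ with probability at most $e^{-2\beta t/L}=o(1/(nL))$.
Hence we can fix a partition of $S$ into $L$ parts of size at most $tk$, such
that each vertex of $S$ has at most $2\beta t$ $H$-neighbors in each part.

Extend each part to a set $U$ of $tk$ vertices, and color the part by
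restricting an optimal random coloring of $G[U]$. Do this independently for
the $L$ parts, with disjoint sets of colors. Let $W$ consist of the ends of
all monochromatic edges of $(G\cup H)[S]$. Then $S\setminus W$ is properly
colored with $L(t+d)$ colors, and every $A\subseteq S$ satisfies
\[
\E|A\cap W|\le|A|\cdot2\beta t\cdot\frac4t+2L\cdot\frac{d}{8L}
=\frac{\lambda|A|+d}{4}.
\]
Taking $A=S$, we see that $|W|\le\lambda|S|+d$ with probability at least
$3/4$. Now let $A$ be the neighborhood of a vertex in $H[S]$. Then
$|A\cap W|$ is a sum of $L$ independent variables with values in
$[0,2\beta t]$, and its mean is at most $\lambda\beta Lt/2$, since $d\le t$.
By Fact \ref{hoef} it exceeds $\lambda\beta Lt$ with probability at most
$e^{-\lambda^2L/8}=o(1/n)$. So some outcome has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $G$ satisfy Lemma \ref{round}. Since $n/k\ge(1+\epsilon/2)r$, we have
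$\Delta(H)\le2^{-7}\epsilon r\le\beta n/k$. Define
$t_0=\lceil n/(kL)\rceil$ and $t_{i+1}=\lceil\lambda t_i\rceil+d$, so that
$d\le t_i\le\lambda^it_0+4d\le n/k$. The lemma applies to $S_0=V(G)$ with
$t=t_0$. Whenever it applies to $S_i$ with $t=t_i$, it also applies to the
resulting set $S_{i+1}=W$ with $t=t_{i+1}$. After $m=\lceil\log_2n\rceil$
rounds, each using new colors, at most $\lambda^mn+2d\le1+2d$ vertices
remain, and we give each of them its own color. As $Lmd=o(r)$,
\[
\chi(G\cup H)\le L\sum_{i<m}(t_i+d)+1+2d\le\frac{n/k}{1-\lambda}+O(Lmd)
=\Big(\frac{(2+\epsilon)^2}{4+\epsilon}+o(1)\Big)r<(1+\epsilon)r.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}

We have seen that the resilience of the chromatic number comes from a random
coloring which favors almost no pair of vertices. The lower bound on $p$ is
what makes the error $O(pk^4/s)$ of each inductive step tend to zero. It
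would be interesting to know whether both theorems hold for sparser random
graphs. Alon and Sudakov \cite{AS} also suggested that building a clique may
be the cheapest way to raise the chromatic number by a factor of
$1+\epsilon$. In that case the coefficient of $n^2/\log_b^2(np)$ in Theorem
\ref{main1} could be kept bounded away from zero as $\epsilon\to0$. Our proof
improves its order from $\epsilon^2$ to $\epsilon$, but does not settle this
question.

\end{document}
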